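\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ucross}{\mathrm{ucross}}
\newcommand{\unest}{\mathrm{unest}}
\newcommand{\lcross}{\mathrm{lcross}}
\newcommand{\lnest}{\mathrm{lnest}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\LL}{\mathbb{L}}

\title{Master continued fractions for permutations\\ with an unrestricted weight per cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

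\begin{document}
\maketitle

\begin{abstract}
We insert a weight $\lambda$ per cycle into the first master polynomial of Sokal and Zeng, without specializing any other variable. We obtain a matrix J-fraction and prove that its block sizes are the smallest possible. Keeping the weights of cycle double rises and double falls free, we then determine all cases in which there is a nonterminating scalar J-fraction with polynomial coefficients: there are exactly six. Finally, we give two scalar J-fractions that strictly extend the strongest known one with cycles, due to Deb.
\end{abstract}

\noindent{\bf Key Words:} Permutation, cycle, crossing, nesting, J-fraction, Motzkin path, Young's lattice, HOMFLY polynomial.

\smallskip
\noindent{\bf MSC codes:} 05A19 (Primary); 05A05, 05A15, 05E10, 30B70 (Secondary).

\section{Introduction}

The generating function of a sequence of enumerative polynomials $(Q_n)_{n\ge0}$ can often be written as a Jacobi-type continued fraction (J-fraction)
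\begin{equation}\label{J}
\sum_{n=0}^\infty Q_nt^n=\cfrac{1}{1-\gamma_0t-\cfrac{\beta_1t^2}{1-\gamma_1t-\cfrac{\beta_2t^2}{1-\cdots}}}
\end{equation}
whose coefficients are again polynomials. Building on Flajolet \cite{Fl} and on Foata and Zeilberger \cite{FZ}, Sokal and Zeng \cite[Theorem~2.9]{SZ} found such a fraction for permutations with five infinite families of weights, which record the crossings and nestings at each index.

The number of cycles does not fit into this ``first master J-fraction''. To include a factor $\lambda^{\cyc(\sigma)}$, the second master J-fraction \cite[Theorem~2.14]{SZ} gives up the distinction between upper crossings and upper nestings. Deb \cite[Theorem~3.3]{Deb} showed that it need only be given up at cycle valleys, and so proved \cite[Conjecture~2.3]{SZ}. Deb and Sokal \cite{DS2} observed that nothing need be given up when $\lambda=-1$. This leaves two questions. What is the continued fraction when nothing is specialized? And exactly when is it of the form \eqref{J} with polynomial coefficients?

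We answer the first question with a matrix J-fraction (Theorem~\ref{thm.matrix}). Its $h$th block has size $h!$, which can be reduced when $\lambda$ is an integer with $|\lambda|<h$; we find the minimum size for every $\lambda\ne0$ (Theorem~\ref{thm.young}). We answer the second, for nonterminating fractions and free weights on cycle double rises and falls, with a necessary and sufficient condition (Theorem~\ref{thm.class}). It shows that a scalar improvement of Deb's theorem must use new statistics, and we give two such improvements (Theorems~\ref{thm.ret} and \ref{thm.homfly}).

Section~\ref{sec.results} states the results and Section~\ref{sec.prelim} collects the tools. Sections~\ref{sec.matrix}, \ref{sec.scalar} and \ref{sec.class} prove the matrix fractions, the scalar fractions and the classification, respectively.

\section{Statement of results}\label{sec.results}

\subsection{The master polynomial}

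Let $\sigma\in\Sym_n$. An index $i$ with $\sigma(i)>i$ is a \emph{cycle valley} (cval) if $\sigma^{-1}(i)>i$, and a \emph{cycle double rise} (cdrise) otherwise. For such $i$ put
\[
\ucross(i)=\#\{k<i: i<\sigma(k)<\sigma(i)\},\qquad \unest(i)=\#\{k<i:\sigma(k)>\sigma(i)\}.
\]
An index $i$ with $\sigma(i)<i$ is a \emph{cycle peak} (cpeak) if $\sigma^{-1}(i)<i$, and a \emph{cycle double fall} (cdfall) otherwise. For such $i$ put
\[
\lcross(i)=\#\{k>i:\sigma(i)<\sigma(k)<i\},\qquad \lnest(i)=\#\{k>i:\sigma(k)<\sigma(i)\}.
\]
For a fixed point (fix) put $\lev(i)=\#\{k<i:\sigma(k)>i\}$. Our object is
\begin{align}
Q_n=\sum_{\sigma\in\Sym_n}\lambda^{\cyc(\sigma)}&\prod_{i\in{\rm cval}}\sa_{\ucross(i),\unest(i)}\prod_{i\in{\rm cpeak}}\sbb_{\lcross(i),\lnest(i)}\notag\\
\times&\prod_{i\in{\rm cdfall}}\scc_{\lcross(i),\lnest(i)}\prod_{i\in{\rm cdrise}}\sd_{\ucross(i),\unest(i)}\prod_{i\in{\rm fix}}\se_{\lev(i)},\label{Q}
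\end{align}
together with $F(t)=\sum_nQ_nt^n$. At $\lambda=1$ this is the first master polynomial of \cite{SZ}. The weights \emph{of height $h$} are $\se_h$ and the $\sa_{\ell,\ell'},\dots,\sd_{\ell,\ell'}$ with $\ell+\ell'=h-1$. For $\epsilon=\pm1$ we write
\[
\sa^{\epsilon}_{h-1}=\sum_{\ell=0}^{h-1}\epsilon^\ell\,\sa_{\ell,h-1-\ell},
\]
abbreviated to $\sa^\pm_{h-1}$, and similarly for $\sbb,\scc,\sd$. Throughout, $K$ is a field of characteristic zero.

\subsection{Matrix master J-fraction}

We regard $\Sym_{h-1}$ as the stabilizer of $h$ in $\Sym_h$ and compose permutations from right to left. Let $g_i=(i\;\,i{+}1)$, and for $1\le j\le h$ let $\rho_{h,j}=g_jg_{j+1}\cdots g_{h-1}$. This is the cycle $j\mapsto j+1\mapsto\cdots\mapsto h\mapsto j$. In the group algebra of $\Sym_h$ put
\[
A_h=\sum_{j=1}^h\sa_{h-j,j-1}\,\rho_{h,j},
\]
and define $B_h,C_h,D_h$ in the same way from $\sbb,\scc,\sd$ (so $C_0=D_0=0$). For $\tau\in\Sym_h$, let $\tau^-\in\Sym_{h-1}$ be obtained by deleting $h$ from its cycle. Let $E_h$ be the linear map with $E_h(\tau)=\lambda\tau^-$ if $\tau(h)=h$, and $E_h(\tau)=\tau^-$ otherwise. Define
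\begin{equation}\label{ops}
U_h(X)=A_hX,\qquad L_h(X)=D_hX+XC_h+\lambda\se_hX,\qquad V_h(X)=E_h(XB_h).
\end{equation}
The operator $U_h$ maps the group algebra of $\Sym_{h-1}$ to that of $\Sym_h$, $V_h$ maps it back, and $L_h$ acts on that of $\Sym_h$.

\begin{theorem}[Matrix master J-fraction]\label{thm.matrix}
With $\lambda$ and all weights indeterminate,
\begin{equation}\label{MJ}
F(t)=\Bigl(1-tL_0-t^2V_1\bigl(1-tL_1-t^2V_2(1-tL_2-\cdots)^{-1}U_2\bigr)^{-1}U_1\Bigr)^{-1}.
\end{equation}
\end{theorem}

\noindent
The proof is in Section~\ref{sec.matrix.1}.

\medskip\noindent{\bf Example.}
Take $\sa_{\ell,\ell'}=\scc_{\ell,\ell'}=\sd_{\ell,\ell'}=x^{1+\ell+2\ell'}$, $\sbb_{\ell,\ell'}=x^{\ell+2\ell'}$ and $\se_\ell=x^{2\ell}$. By the formula for the inversion number in \cite[Section~2]{SZ}, $Q_n=\sum_\sigma x^{\inv(\sigma)}\lambda^{\cyc(\sigma)}$. It is shown there that this sequence has no scalar J-fraction with polynomial coefficients, but \eqref{MJ} applies to it.

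\subsection{Young's lattice and the optimal block size}

For a partition $\nu\vdash h$, let $\pi_\nu$ be the irreducible representation of $\Sym_h$ on the Specht module $S^\nu$. Let $H(\nu)$ be the product of the hook lengths of $\nu$, and let $c(\square)$ be the content (column minus row) of a box. Put
\[
s_\nu(\lambda)=\frac1{H(\nu)}\prod_{\square\in\nu}(\lambda+c(\square)),\qquad
N_h(\lambda)=\sum_{\nu\vdash h,\ s_\nu(\lambda)\ne0}(\dim S^\nu)^2 .
\]
Write $\nu'\nearrow\nu$ if $\nu$ is $\nu'$ with one box added. The branching rule is $S^\nu=\bigoplus_{\nu'\nearrow\nu}S^{\nu'}$, and $[\,\cdot\,]_{\nu'}$ denotes the corresponding diagonal block of an endomorphism of $S^\nu$.

\begin{theorem}[Master J-fraction on Young's lattice]\label{thm.young}
Let $\lambda\in K\setminus\{0\}$, and let the weights be indeterminates.
\begin{itemize}
\item[(a)] Formula \eqref{MJ} remains true on the spaces $\bigoplus_{\nu\vdash h,\,s_\nu(\lambda)\ne0}\mathrm{End}(S^\nu)$, of dimension $N_h(\lambda)$, with
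\begin{align*}
(U_hX)_\nu&=\pi_\nu(A_h)\bigoplus_{\nu'\nearrow\nu}X_{\nu'},\\
(L_hX)_\nu&=\pi_\nu(D_h)X_\nu+X_\nu\pi_\nu(C_h)+\lambda\se_hX_\nu,\\
(V_hX)_{\nu'}&=\sum_{\nu:\ \nu'\nearrow\nu}\bigl(\lambda+c(\nu/\nu')\bigr)\frac{H(\nu')}{H(\nu)}\,\bigl[X_\nu\pi_\nu(B_h)\bigr]_{\nu'} .
\end{align*}
\item[(b)] These dimensions are optimal. Fix $h\ge1$, and suppose that $F$ has an expansion \eqref{MJ} with arbitrary finite matrices of rational functions of the weights, in which $\se_h$ occurs only in $L_h$, and there with degree at most one. Then $L_h$ has size at least $N_h(\lambda)$.
\end{itemize}
\end{theorem}

\noindent
The proof is in Section~\ref{sec.matrix.2}. We have $N_h(\lambda)=h!$ unless $\lambda$ is an integer with $|\lambda|<h$. For $\lambda=\pm N$ with $N$ a positive integer, the Robinson--Schensted correspondence shows that $N_h(\lambda)$ counts the permutations of $[h]$ with no decreasing subsequence of length $N+1$. Thus the blocks are scalars for $\lambda=\pm1$, and their sizes are the Catalan numbers for $\lambda=\pm2$.

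\subsection{Classification of the scalar J-fractions}

Call $\sa$ \emph{$\epsilon$-flat} if $\epsilon^\ell\sa_{\ell,\ell'}$ depends only on $\ell+\ell'$, and \emph{flat} if this holds with $\epsilon=1$. For $\epsilon=\pm1$ consider the condition
\[
({\rm C}_\epsilon)\qquad \lambda=\epsilon,\quad\text{or}\quad\sa\text{ is $\epsilon$-flat},\quad\text{or}\quad\sbb\text{ is $\epsilon$-flat}.
\]

\begin{theorem}[Classification]\label{thm.class}
Let $\lambda$ and the weights $\sa,\sbb,\se$ be arbitrary elements of $K$, and let $\scc,\sd$ be indeterminates.
\begin{itemize}
\item[(a)] If $({\rm C}_\epsilon)$ holds, then $F$ has the J-fraction \eqref{J} with
\begin{equation}\label{coef}
\gamma_n=\scc^\epsilon_{n-1}+\sd^\epsilon_{n-1}+\lambda\se_n,\qquad
\beta_n=\frac{\lambda+\epsilon(n-1)}{n}\,\sa^\epsilon_{n-1}\sbb^\epsilon_{n-1}.
\end{equation}
\item[(b)] Conversely, if $F$ has a J-fraction \eqref{J} with coefficients in $K[\scc,\sd]$ and with all $\beta_n\ne0$, then $({\rm C}_{+1})$ or $({\rm C}_{-1})$ holds.
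\end{itemize}
\end{theorem}

\noindent
Part (a) is essentially known. It consists of \cite[Theorem~2.9]{SZ}, \cite[Proposition~2]{DS2}, \cite[Theorem~3.3]{Deb} and their images under symmetries; a short proof is in Section~\ref{sec.scalar}. The new assertion is (b), proved in Section~\ref{sec.class}. Since $K$ may be a field of rational functions, it covers every specialization of $\sa,\sbb,\se,\lambda$ to polynomials in other variables.

\medskip\noindent{\bf Remarks.}
1. The hypothesis $\beta_n\neq0$ cannot be dropped. Suppose that $\sa$ vanishes at height~3, and that $\lambda$ and the remaining entries of $\sa,\sbb$ are generic. Then \eqref{MJ} collapses to a J-fraction with $\beta_4=0$ and coefficients in $K[\scc,\sd]$.

2. Further cases appear if $\scc,\sd$ are specialized, and we do not classify them. For instance, let $\scc=\sd=0$, $\sa_{\ell,\ell'}=0$ for $\ell\ge1$, and $\sbb_{\ell,\ell'}=0$ for $\ell\ge2$. The operators \eqref{ops} then send identity permutations to multiples of identity permutations. This gives a J-fraction with $\beta_n=\sa_{0,n-1}(\lambda\sbb_{0,n-1}+\sbb_{1,n-2})$ for $n\ge2$.

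\subsection{Two new scalar master J-fractions}

For a cycle peak $i$, let $\sigma^+(i)$ be the first of $\sigma(i),\sigma^2(i),\dots$ that is at least $i$. Define the \emph{return number}
\[
\ret(i)=\#\{k<i:\ i\le\sigma(k)<\sigma^+(i)\}.
\]
It is zero exactly when $i$ is the largest element of its cycle.

\begin{theorem}[Master J-fraction with return numbers]\label{thm.ret}
In \eqref{Q}, omit $\lambda^{\cyc(\sigma)}$, give each cycle valley the weight $\sa_{\ucross(i)+\unest(i)}$, and give each cycle peak the weight $\sbb_{\lcross(i),\lnest(i),\ret(i)}$. The resulting polynomials have the J-fraction \eqref{J} with
\[
\gamma_n=\scc^+_{n-1}+\sd^+_{n-1}+\se_n,\qquad
\beta_n=\sa_{n-1}\sum_{\ell=0}^{n-1}\sum_{k=0}^{n-1}\sbb_{\ell,n-1-\ell,k}.
\]
\end{theorem}

Deb's theorem is the case $\sbb_{\ell,\ell',0}=\lambda\sbb_{\ell,\ell'}$ and $\sbb_{\ell,\ell',k}=\sbb_{\ell,\ell'}$ for $k\ge1$, with $\se$ replaced by $\lambda\se$. The J-fraction of $n!$ has $\gamma_n=2n+1$ and $\beta_n=n^2$, and in Theorem~\ref{thm.ret} each of these units has its own indeterminate.

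The second extension separates crossings from nestings at cycle valleys, by deforming the cycle weight. Draw an oriented arc from $i$ to $\sigma(i)$, above the axis if $\sigma(i)>i$ and below it if $\sigma(i)<i$, with no superfluous crossings. Draw a small circle at each fixed point, and make every crossing positive. The result is the diagram of a link whose components are the cycles of $\sigma$. The link does not depend on the drawing, because on each side of the axis the arcs are stacked in the order of their left endpoints.

Let $\langle\sigma\rangle$ be the framed HOMFLY polynomial \cite{HOMFLY,Jo} of this diagram. It is normalized by $\langle\varnothing\rangle=1$, the skein relation $\langle +\rangle-\langle -\rangle=(\omega-\omega^{-1})\langle 0\rangle$, a factor $\alpha$ for each positive curl, and a factor $\delta=(\alpha-\alpha^{-1})/(\omega-\omega^{-1})$ for each disjoint circle. Put $q=\omega^2$, $\lambda=\omega\delta/\alpha$ and
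\[
\mathcal H(\sigma;\lambda,q)=(\omega/\alpha)^{{\rm cpeak}(\sigma)+{\rm fix}(\sigma)}\,\omega^{-\ucross(\sigma)-\lcross(\sigma)}\,\langle\sigma\rangle ,
\]
where $\ucross(\sigma)$ and $\lcross(\sigma)$ are the totals over all indices.

\begin{theorem}[Master J-fraction with HOMFLY weights]\label{thm.homfly}
The weight $\mathcal H(\sigma;\lambda,q)$ lies in $\mathbb Z[\lambda,q^{-1}]$, and satisfies $\mathcal H(\sigma;\lambda,1)=\lambda^{\cyc(\sigma)}$ and $\mathcal H(\sigma;1,q)=1$. In \eqref{Q}, replace $\lambda^{\cyc(\sigma)}$ by $\mathcal H(\sigma;\lambda,q)$ and take $\sa_{\ell,\ell'}=q^\ell\sa_{\ell+\ell'}$. The resulting polynomials have the J-fraction \eqref{J} with
\[
\gamma_n=\scc^+_{n-1}+\sd^+_{n-1}+\lambda\se_n,\qquad
\beta_n=(\lambda+q+q^2+\dots+q^{n-1})\,\sa_{n-1}\sbb^+_{n-1}.
\]
\end{theorem}

At $q=1$ this is Deb's theorem. At $\lambda=1$ it is the first master J-fraction for these $\sa$. With $[n]_x=1+x+\dots+x^{n-1}$, it shows that $\sum_\sigma x^{\inv(\sigma)}\mathcal H(\sigma;\lambda,1/x)$ has
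\[
\gamma_n=2x^n[n]_x+\lambda x^{2n},\qquad \beta_n=x^{2n-1}[n]_x\bigl([n-1]_x+\lambda x^{n-1}\bigr).
\]
This interpolates between Biane's fraction for inversions \cite{Bi} and Euler's for cycles. Theorems~\ref{thm.ret} and \ref{thm.homfly} are proved in Section~\ref{sec.scalar}.

\medskip\noindent{\bf Some historical remarks.}
1. The earlier nonexistence results known to us, in \cite[Section~2]{SZ} and \cite[Appendix~A]{DS1}, concern families with finitely many variables. They are obtained by computing the first few coefficients.

2. Counting cycles by following the open chains of a partly built permutation is the idea of \cite[Section~6.2]{SZ} and \cite{Deb}. A labeling of cycle peaks that singles out the cycle maxima is also used by Ding and Yan \cite{DY}. Our addition is to retain the permutation formed by the open chains and to let the weights act on it.

3. Nica and Zhong \cite{NZ} count closed curves and crossings in pairs of matchings by an operator on a deformed Fock space.

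4. Up to mirror image, the link of a derangement is that of Cornwell and McNew \cite{CM}. The Hecke-algebra calculus used to evaluate it is due to Ocneanu and Jones \cite{Jo}.

\section{Preliminaries for the proofs}\label{sec.prelim}

\subsection{Motzkin paths and J-fractions}

We use the Foata--Zeilberger bijection in the form given in \cite[Section~6.1]{SZ}. It maps $\Sym_n$ onto the labeled Motzkin paths of length $n$ with three colors of level steps. Step $i$ is a rise if $i$ is a cycle valley and a fall if $i$ is a cycle peak. Otherwise it is a level step, colored cdrise, cdfall or fix. Let the \emph{height} $h$ of a step be the larger of the heights of its endpoints. A fixed point has $\lev(i)=h$ and no label. Every other step has an arbitrary label $j\in[h]$, and
\begin{equation}\label{FZ}
(h-j,\,j-1)=\begin{cases}(\ucross(i),\unest(i))&\text{if }\sigma(i)>i,\\ (\lcross(i),\lnest(i))&\text{if }\sigma(i)<i.\end{cases}
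\end{equation}

We also need the following classical facts \cite{Fl,Wall}.
\begin{itemize}
\item In \eqref{J}, $Q_n$ is the sum over Motzkin paths of length $n$, with weight $\gamma_h$ for each level step and $\beta_h$ for each fall of height $h$. Hence $Q_1,Q_2,\dots$ successively determine $\gamma_0,\beta_1,\gamma_1,\dots$, as long as the $\beta_h$ are nonzero.
\item Put $P_{-1}=0$, $P_0=1$ and $P_{n+1}=(z-\gamma_n)P_n-\beta_nP_{n-1}$. The functional $z^n\mapsto Q_n$ annihilates $z^iP_s$ for $i<s$.
\item A series $\sum_n\mu_nz^{-n-1}$ is a rational function of degree $r$ if and only if the Hankel matrix $(\mu_{i+j})$ has rank $r$. A J-fraction with all $\beta_n\neq0$ is not rational.
\end{itemize}

\subsection{The symmetric group}

Let $\aug$ denote the sum of the coefficients of an element of the group algebra, and put $\Sigma_h=\sum_{\tau\in\Sym_h}\tau$. Every element of $\Sym_h$ is uniquely $\rho_{h,j}\tau$ with $\tau\in\Sym_{h-1}$.

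Let $\tr_\lambda$ be the linear extension of $\tau\mapsto\lambda^{\cyc(\tau)}$. The map $E_h$ commutes with left and right multiplication by $\Sym_{h-1}$, and $\tr_\lambda\circ E_h=\tr_\lambda$. The Frobenius and hook-content formulas \cite[Sections~7.17 and 7.21]{St} give
\begin{equation}\label{frob}
\tr_\lambda(X)=\sum_{\nu\vdash h}s_\nu(\lambda)\,\tr\,\pi_\nu(X).
\end{equation}

Put $u_h=A_h\cdots A_1$, $v_h=B_h\cdots B_1$ and $L_h^\circ(X)=D_hX+XC_h$, and define
\begin{equation}\label{mu}
\mu^{(h)}_n=V_1\cdots V_h\,(L_h^\circ)^n\,U_h\cdots U_1(1)=\tr_\lambda\bigl((L_h^\circ)^n(u_h)\,v_h\bigr).
\end{equation}
Suppose that $\pi_\nu(D_h)$ has simple eigenvalues $\theta_i$, with right and left eigenvectors $r_i,l_i$ normalized by $l_ir_i=1$. Suppose the same for $\pi_\nu(C_h)$, with $\theta'_j,r'_j,l'_j$. By \eqref{frob}, the contribution of $\nu$ to $\mu_n^{(h)}$ is
\begin{equation}\label{mass}
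\sum_{i,j}w_{ij}(\theta_i+\theta'_j)^n,\qquad w_{ij}=s_\nu(\lambda)\,\bigl(l_i\pi_\nu(u_h)r'_j\bigr)\bigl(l'_j\pi_\nu(v_h)r_i\bigr).
\end{equation}
We call $\theta_i+\theta_j'$ the \emph{points} and $w_{ij}$ their \emph{masses}.

\section{Matrix J-fractions: Proofs}\label{sec.matrix}

\subsection{Proof of Theorem~\ref{thm.matrix}}\label{sec.matrix.1}

Fix $\sigma\in\Sym_n$. An upper arc $k\to\sigma(k)$ is \emph{open at time $i$} if $k\le i<\sigma(k)$, and a lower arc is open if $\sigma(k)\le i<k$. There are $h_i$ open arcs of each kind, where $h_i$ is the height of the path after step $i$. Number the open upper arcs $1,\dots,h_i$ by decreasing right endpoint, and the open lower arcs by increasing left endpoint.

Enter $[1,i]$ along lower arc number $p$ and follow $\sigma$. One eventually leaves $[1,i]$ along an open upper arc, whose number we call $\tau_i(p)$. This defines $\tau_i\in\Sym_{h_i}$.

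\begin{lemma}\label{lem.state}
Let step $i$ have height $h$ and, unless $i$ is a fixed point, label $j$. Then
\[
\tau_i=\begin{cases}
\rho_{h,j}\,\tau_{i-1}&\text{if $i$ is a cycle valley or cycle double rise},\\
\tau_{i-1}\,\rho_{h,j}&\text{if $i$ is a cycle double fall},\\
(\tau_{i-1}\,\rho_{h,j})^-&\text{if $i$ is a cycle peak},\\
\tau_{i-1}&\text{if $i$ is a fixed point}.
\end{cases}
\]
At a cycle peak, $\ret(i)=h-\tau_{i-1}(j)$.
\end{lemma}

\begin{proof}
An upper arc that ends at $i$ has number $h$ at time $i-1$. A lower arc whose left endpoint is $i$ has number $h$ at time $i$. By \eqref{FZ}, an upper arc that starts at $i$ has number $j$ at time $i$, and a lower arc whose right endpoint is $i$ has number $j$ at time $i-1$.

At a cycle valley, a new chain is created with lower number $h$ and upper number $j$, and the old upper numbers $j,\dots,h-1$ increase by one. At a cycle double rise the same renumbering occurs, and the chain that ended at upper number $h$ now ends at $j$. Both operations are left multiplication by $\rho_{h,j}$.

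At a cycle double fall, the chain with new lower number $p$ had lower number $\rho_{h,j}(p)$. At a cycle peak we make the same renumbering and then join upper arc $h$ to lower arc $h$, which deletes $h$ from its cycle. Fixed points change nothing.

Finally, at a cycle peak, $\sigma^+(i)$ is the right endpoint of upper arc number $\tau_{i-1}(j)$. Exactly $h-\tau_{i-1}(j)$ of the upper arcs open at time $i-1$ end earlier.
\end{proof}

Thus a cycle peak is the maximum of its cycle precisely when $\tau_{i-1}\rho_{h,j}$ fixes $h$, and this is when $E_h$ contributes $\lambda$. Now sum over the labels and colors of a fixed Motzkin path. By \eqref{FZ} and Lemma~\ref{lem.state}, its total weight in \eqref{Q} is the composition of the operators $U_h$, $L_h$, $V_h$ attached to its rises, level steps and falls.

Let $F_h$ be the generating function of the paths from height $h$ to height $h$ that never go below $h$. Splitting off the last level step or excursion gives
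\[
F_h=1+tL_hF_h+t^2V_{h+1}F_{h+1}U_{h+1}F_h .
\]
Iterating this identity gives \eqref{MJ}. \qed

\subsection{Proof of Theorem~\ref{thm.young}}\label{sec.matrix.2}

{\bf Part (a).}
Apply the isomorphism $X\mapsto(\pi_\nu(X))_\nu$. The formulas for $U_h$ and $L_h$ are immediate. For $V_h$, let $\lambda$ first be an indeterminate. For $Y\in\Sym_{h-1}$ we have $\tr_\lambda(E_h(X)Y)=\tr_\lambda(XY)$. Expanding both sides by \eqref{frob} and letting $Y$ vary gives
\[
\pi_{\nu'}(E_hX)=\sum_{\nu:\ \nu'\nearrow\nu}\frac{s_\nu(\lambda)}{s_{\nu'}(\lambda)}\,[\pi_\nu(X)]_{\nu'} .
\]
The ratio equals $(\lambda+c(\nu/\nu'))H(\nu')/H(\nu)$, so we may now specialize $\lambda$. The components with $s_\nu(\lambda)=0$ span a subspace that is invariant under all three operators and is zero at height $0$. Passing to the quotient proves (a).

\medskip
Part (b) needs a spectral lemma.

\begin{lemma}\label{lem.simple}
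For indeterminate $\sd$, the eigenvalues of $D_h$ on $\bigoplus_{\nu\vdash h}S^\nu$ are all distinct.
\end{lemma}

\begin{proof}
It suffices to find one real specialization with this property. Conjugation by $i\mapsto h+1-i$ turns $D_h$ into $D=\sum_{i=0}^{h-1}x_i\,g_ig_{i-1}\cdots g_1$, where $x_i=\sd_{i,h-1-i}$.

We use Young's seminormal basis \cite{OV}, indexed by the standard tableaux $T$ with $h$ boxes. Let $T|_j$ be the shape formed by the entries $1,\dots,j$, and let $a_i(T)\neq0$ be the content of $i+1$ minus the content of $i$. Then $g_iT$ is $a_i(T)^{-1}T$ plus a multiple of the tableau with $i$ and $i+1$ exchanged. That tableau differs from $T$ only in the shape $T|_i$. So $g_i\cdots g_1$ has diagonal entries $\prod_{j\le i}a_j(T)^{-1}$, and its $(T,T')$ entry vanishes unless $T|_j=T'|_j$ for all $j>i$.

For $T\ne T'$, let $j=j(T,T')$ be the least index with $T|_j\ne T'|_j$. Then $D_{TT'}$ involves only $x_j,x_{j+1},\dots$. The difference $D_{TT}-D_{T'T'}$ is a nonzero multiple of $x_{j-1}$ plus a combination of $x_j,x_{j+1},\dots$.

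Put $x_i=R^{3^{h-i}}$ for $i\le h$ and let $R\to\infty$. Fix $T_0$, and let $|z-D_{T_0T_0}|=1$. For large $R$, every $|z-D_{TT}|$ is at least $1$. If $T\neq T'$ and $j=j(T,T')$, then one of $T,T'$ differs from $T_0$ at an index at most $j$. Therefore
\[
\frac{|D_{TT'}|^2}{|z-D_{TT}|\,|z-D_{T'T'}|}=O(x_j^2/x_{j-1})=o(1).
\]
Dividing the $T$th row and column of $z-D$ by $(z-D_{TT})^{1/2}$, we get $\det(z-D)=(1+o(1))\prod_T(z-D_{TT})$ on this circle. By Rouch\'e's theorem, each of the disjoint discs $|z-D_{T_0T_0}|<1$ contains exactly one eigenvalue.
\end{proof}

\noindent{\bf Part (b).}
We first show that the Hankel matrix of $\mu^{(h)}$ has rank at least $N_h(\lambda)$. Rescale $D_h$ and $C_h$ by new indeterminates $x$ and $y$. By Lemma~\ref{lem.simple}, the points $x\theta_i+y\theta'_j$ of \eqref{mass}, taken over all $\nu$, are distinct. In $u_h$ every permutation occurs once, each with a different monomial in $\sa$, and the permutations span $\mathrm{End}(S^\nu)$. Hence $l_i\pi_\nu(u_h)r'_j\ne0$. The same holds for the factor containing $v_h$. So there are $N_h(\lambda)$ distinct points of nonzero mass, and the rank bound follows from Vandermonde's determinant.

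Now take any expansion as in (b), and cut each path at its first and last visits to height $h$. This gives
\begin{equation}\label{cut}
F=F^{<}+t^{2h}\,\mathbf v(t)\bigl(1-tL_h-t^2\Lambda(t)\bigr)^{-1}\mathbf u(t).
\end{equation}
Here $F^<$ counts the paths that stay below $h$, and $\Lambda$ counts the excursions above and below $h$. The power series $F^<,\mathbf v,\Lambda,\mathbf u$ do not involve $\se_h$. By Cramer's rule, $F$ is a rational function of $\se_h$, over the Laurent series in $t$, whose degree is at most the size of $L_h$.

Apply \eqref{cut} to the expansion of Theorem~\ref{thm.matrix}, and put $z=t^{-1}-\lambda\se_h$. The expansion at $z=\infty$ is
\[
F-F^<=t^{2h-1}\sum_{n\ge0}z^{-n-1}\,\mathbf v(t)\bigl(L_h^\circ+t\Lambda(t)\bigr)^n\mathbf u(t).
\]
At $t=0$ the coefficients in this sum reduce to $\mu_n^{(h)}$. Their Hankel matrix therefore has rank at least $N_h(\lambda)$. So the degree of $F$ in $\se_h$ is at least $N_h(\lambda)$. \qed

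\section{Scalar J-fractions: Proofs}\label{sec.scalar}

\subsection{Proof of Theorem~\ref{thm.class}(a)}

We prove a version restricted to bounded heights, which is needed later. Let $({\rm C}_\epsilon)_m$ be the condition $({\rm C}_\epsilon)$ with $\epsilon$-flatness required only at heights at most $m$.

By \cite[Lemma~1]{DS2}, $\cyc\equiv{\rm fix}+{\rm cpeak}+\ucross+\lcross\pmod 2$. So the weight of each permutation is unchanged by the \emph{sign twist}, which multiplies $\sa_{\ell,\ell'},\scc_{\ell,\ell'},\sd_{\ell,\ell'}$ by $(-1)^\ell$, multiplies $\sbb_{\ell,\ell'}$ by $(-1)^{\ell+1}$, and negates $\se$ and $\lambda$. The twist exchanges $\epsilon=1$ and $\epsilon=-1$.

\begin{lemma}\label{lem.flat}
If $({\rm C}_\epsilon)_m$ holds, then every Motzkin path of height at most $m$ has the same weight in \eqref{MJ} as in the J-fraction with coefficients \eqref{coef}.
\end{lemma}

\begin{proof}
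By the twist we may take $\epsilon=1$. Let $h\le m$. If $\sa$ is flat up to height $m$, then
\[
U_h\Sigma_{h-1}=\tfrac1h\sa^+_{h-1}\Sigma_h,\qquad L_h\Sigma_h=\gamma_h\Sigma_h,\qquad V_h\Sigma_h=(\lambda+h-1)\sbb^+_{h-1}\Sigma_{h-1}.
\]
In the other two cases, $U_h$, $L_h$ and $V_h$ multiply $\aug$ by $\sa^+_{h-1}$, $\gamma_h$ and $\frac{\lambda+h-1}{h}\sbb^+_{h-1}$, respectively. For $V_h$ this is clear if $\lambda=1$. If $\sbb$ is flat, it holds because, for each $\tau\in\Sym_h$, exactly one of the permutations $\tau\rho_{h,j}$ fixes $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.ret}}

By Lemma~\ref{lem.state}, the argument of Section~\ref{sec.matrix.1} applies with $\lambda=1$ in $L_h$ and with the fall operator
\[
V_h(\tau)=\sum_{j=1}^h\sbb_{h-j,\,j-1,\,h-\tau(j)}\,(\tau\rho_{h,j})^- .
\]
For fixed $j,k\in[h]$, the map $\tau\mapsto(\tau\rho_{h,j})^-$ is a bijection from $\{\tau\in\Sym_h:\tau(j)=k\}$ onto $\Sym_{h-1}$. Hence
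\[
V_h\Sigma_h=\Bigl(\sum_{j,k=1}^h\sbb_{h-j,j-1,h-k}\Bigr)\Sigma_{h-1}.
\]
Also $U_h\Sigma_{h-1}=\sa_{h-1}\Sigma_h$ and $L_h\Sigma_h=\gamma_h\Sigma_h$. So every path has the stated weight. \qed

\subsection{Proof of Theorem~\ref{thm.homfly}}

Draw the open arcs as horizontal strands, numbered as in Section~\ref{sec.matrix.1}, with number $1$ farthest from the axis. A new upper arc rises to position $j$ at its left endpoint, crossing $h-j$ strands. A lower arc in position $j$ rises to the axis at its right endpoint, crossing $h-j$ strands. The part of the diagram to the left of $i+\frac12$ is then a tangle with $h_i$ inputs and $h_i$ outputs.

In the skein algebra of such tangles, let $T_i$ be $\omega^{-1}$ times the $i$th positive elementary braid. Let $\widetilde E_h$ be $\omega/\alpha$ times the operation of closing strand $h$. The $T_i$ satisfy the braid relations and $T_i^2=(1-q^{-1})T_i+q^{-1}$. For tangles $X,Y$ on $h-1$ strands,
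\begin{equation}\label{markov}
\widetilde E_h(X)=\lambda X,\qquad \widetilde E_h(XT_{h-1}Y)=XY .
\end{equation}
Reading the diagram from left to right, we see that $\mathcal H(\sigma;\lambda,q)$ is computed by the steps of Section~\ref{sec.matrix.1}. The only changes are that $\rho_{h,j}$ becomes $\widetilde\rho_{h,j}=T_j\cdots T_{h-1}$ and $E_h$ becomes $\widetilde E_h$.

For $\tau\in\Sym_h$, let $T_\tau$ be the product of the $T_i$ along a reduced word. Then $T_{\rho_{h,j}\tau}=\widetilde\rho_{h,j}T_\tau$ for $\tau\in\Sym_{h-1}$. By the quadratic relation and \eqref{markov}, each step sends $T_\tau$ to a combination of such elements with coefficients in $\mathbb Z[\lambda,q^{-1}]$. At $q=1$ these rules are those of the group algebra. At $\lambda=1$ they preserve the sum of the coefficients. This proves the assertions about $\mathcal H$.

Put $\widetilde\Sigma_h=\sum_\tau q^{\inv(\tau)}T_\tau=\bigl(\sum_jq^{h-j}\widetilde\rho_{h,j}\bigr)\widetilde\Sigma_{h-1}$. Since $(1+qT_i)T_i=1+qT_i$, we have $T_i\widetilde\Sigma_h=\widetilde\Sigma_hT_i=\widetilde\Sigma_h$ for $i<h$. By \eqref{markov},
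\[
\widetilde E_h(\widetilde\Sigma_h)=(\lambda+q+\dots+q^{h-1})\,\widetilde\Sigma_{h-1}.
\]
So a rise sends $\widetilde\Sigma_{h-1}$ to $\sa_{h-1}\widetilde\Sigma_h$, and a level step multiplies $\widetilde\Sigma_h$ by $\gamma_h$. A fall sends $\widetilde\Sigma_h$ to $(\lambda+q+\dots+q^{h-1})\sbb^+_{h-1}\widetilde\Sigma_{h-1}$. \qed

\section{Classification: Proofs}\label{sec.class}

We examine the first height $m$ at which all six conditions fail. For $m\ge3$, only the trivial and standard representations of $\Sym_m$ contribute to $\mu^{(m)}$. Its points then form a generic grid, and we show that such a grid is incompatible with polynomial coefficients. The case $m=2$ is treated separately. We may assume that $K$ is algebraically closed.

\subsection{The standard representation}

Let $\Sym_m$ permute the basis $\delta_1,\dots,\delta_m$ of $K^m$. Let $\St\cong S^{(m-1,1)}$ be the subspace of vectors with coordinate sum zero.

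\begin{lemma}\label{lem.nonzero}
Suppose that $A_m\ne0$, that $\aug(u_{m-1})\ne0$, and that $u_m$ acts as zero on $\St$. Then $\sa$ is flat up to height $m$. The same holds for $B_m,v_m,\sbb$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. For $m\ge2$, the vectors $u_m\delta_i$ are all equal. By summing them, we see that their common value is a multiple of $\sum_j\delta_j$. Since $u_m\delta_m=\aug(u_{m-1})\sum_j\sa_{m-j,j-1}\delta_j$, the weights $\sa$ of height $m$ have a common value $a$, and $a\ne0$.

For $i<m$, the vectors $A_m\delta_i=a\bigl(i\delta_{i+1}+(m-i)\delta_i\bigr)$ are linearly independent. Hence $u_{m-1}\delta_1=\dots=u_{m-1}\delta_{m-1}$, and we conclude by induction.
\end{proof}

Let $m\ge3$ and $k=m-1$. Take indeterminates $\kappa_1,\dots,\kappa_k,\kappa'_1,\dots,\kappa'_k$, and let $\LL$ be an algebraic closure of $K(\kappa,\kappa')$. With $\kappa_0=\kappa_m=\kappa'_0=\kappa'_m=0$, put
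\begin{equation}\label{DC}
D=\sum_{j=1}^m(\kappa_j-\kappa_{j-1})\rho_{m,j},\qquad C=\sum_{j=1}^m(\kappa'_j-\kappa'_{j-1})\rho_{m,j}.
\end{equation}
Note that $\aug(D)=\aug(C)=0$.

\begin{lemma}\label{lem.std}
The eigenvalues $\theta_1,\dots,\theta_k$ of $D$ and $\theta'_1,\dots,\theta'_k$ of $C$ on $\St$ are algebraically independent over $K$, and $\theta_i+\theta'_j\notin K(\kappa,\kappa')$. If $u,v$ are nonzero endomorphisms of $\St$ over $K$, then $l_iur'_j\ne0$ and $l'_jvr_i\ne0$ for all $i,j$.
\end{lemma}

\begin{proof}
Put $\zeta_i=D\delta_i$. Then $\zeta_1+\dots+\zeta_m=0$, and $\zeta_i=\kappa_i(\delta_{i+1}-\delta_i)$ for $i\le k$. So $\zeta_1,\dots,\zeta_k$ is a basis of $\St$, and $\zeta_{i+1}=(1+D/\kappa_i)\zeta_i$. Up to a scalar, the characteristic polynomial of $D$ on $\St$ is therefore
\[
f(z)=\sum_{i=0}^k\ \prod_{j=1}^i(1+z/\kappa_j).
\]

Let $K'\subset\LL$ be the algebraic closure of $K(\kappa')$. The coefficient of $z^i$ in $f$ is a polynomial in the $\kappa_j^{-1}$ whose lexicographically leading monomial is $(\kappa_1\cdots\kappa_i)^{-1}$. So the coefficients of $z,\dots,z^k$ are algebraically independent over $K'$. Since $f(0)=m$, the $\theta_i$ are too. The same argument applies to the $\theta'_j$ over $K$.

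In the variables $X_j=1+z/\kappa_j$ we have $f=1+X_1(1+X_2(1+\cdots))$. This is irreducible in $K'[z^{\pm1}][X_1,\dots,X_k]=K'[z^{\pm1}][\kappa_1^{-1},\dots,\kappa_k^{-1}]$. As $f(0)\ne0$, Gauss's lemma shows that $f$ is irreducible over $K'(\kappa)$. In particular $\theta_i\notin K'(\kappa)$, whereas $\theta_j'\in K'$.

It follows that $l_i$ annihilates no nonzero vector defined over $K'(\kappa)$: such a vector would generate a proper $D$-invariant subspace. Dually, no nonzero covector over $K'(\kappa)$ annihilates $r_i$. The analogous statements for $C$ show that $ur'_j\neq0$ and $l'_jv\neq0$. We may take $r'_j$ and $l'_j$ to be defined over $K'$, and the last claim follows.
\end{proof}

\subsection{An obstruction to polynomial coefficients}

\begin{lemma}\label{lem.grid}
Let $k\ge2$, and let $\theta_1,\dots,\theta_k,\theta'_1,\dots,\theta'_k\in\LL$ be algebraically independent over $K$. Let
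\[
\mu_n=w_0\,0^n+\sum_{i,j=1}^kw_{ij}(x\theta_i+y\theta'_j)^n\in\LL[x,y],
\]
where $w_0\in\LL$, all $w_{ij}\in\LL\setminus\{0\}$, and $\mu_0\ne0$. Suppose that $\widetilde\mu_n\in\LL[x,y]$ equals $\mu_n/\mu_0$ plus terms of degree less than $n$. Then $\sum_n\widetilde\mu_nt^n$ has no J-fraction, terminating or not, with coefficients in $\LL[x,y]$.
\end{lemma}

\begin{proof}
Suppose that it has one. Let $\Xi$ be the set of linear forms $x\theta_i+y\theta'_j$, together with $0$ if $w_0\ne0$. Its size $r$ is $k^2$ or $k^2+1$. For a polynomial $f(z)$ over $\LL(x,y)$, write $\langle f\rangle=\sum_{\xi\in\Xi}w_\xi f(\xi)$.

By interpolation, there are a monic polynomial $p(z)$ of some degree $s\le r-1$ and an element $G\ne0$ of $\LL(x,y)$ such that
\begin{equation}\label{G}
w_\xi\,p(\xi)\prod_{\eta\in\Xi\setminus\{\xi\}}(\xi-\eta)=G\qquad\text{for all }\xi\in\Xi .
\end{equation}
Lagrange's formula gives $\langle fp\rangle=0$ whenever $\deg f\le r-2$.

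We claim that $\det(\mu_{i+j})_{0\le i,j<s}\ne0$. Otherwise some $f\neq0$ of degree less than $s$ satisfies $\langle z^if\rangle=0$ for all $i<s$. Since $f$ does not vanish on all of $\Xi$, the least $i$ with $\langle z^if\rangle\ne0$ satisfies $s\le i\le r-1$. Then $\langle z^{i-s}fp\rangle=\langle z^if\rangle\ne0$, although $\deg(z^{i-s}f)\le r-2$. This proves the claim.

Let $P_s=\sum_jP_{s,j}z^j$ be the orthogonal polynomial of the assumed J-fraction. Its coefficients lie in $\LL[x,y]$ and satisfy $\sum_jP_{s,j}\widetilde\mu_{i+j}=0$ for $i<s$. By the claim, $\det(\widetilde\mu_{i+j})_{0\le i,j<s}$ has degree exactly $s(s-1)$. Cramer's rule then gives $\deg P_{s,j}\le s-j$. The homogeneous parts of degree $s-j$ satisfy the same equations with $\mu$ in place of $\widetilde\mu$, so they are the coefficients of $p$.

Hence, by \eqref{G}, $G$ is a nonzero form of degree $s+r-1\le2r-2$, and it is divisible by every difference $\xi-\eta$. Moreover,
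\begin{equation}\label{cancel}
\text{if $\xi-\eta$ divides $G$ exactly once, then $w_\xi+w_\eta=0$.}
\end{equation}
To see this, write \eqref{G} at $\xi$ and at $\eta$, divide by $\xi-\eta$, and reduce modulo $\xi-\eta$.

By algebraic independence, the differences of the $k^2$ grid points give $2+\frac12k^2(k-1)^2$ pairwise nonproportional linear forms. For $k\ge3$ this number exceeds $2k^2\ge2r-2$, which is a contradiction.

Let $k=2$ and $r=4$. There are four such forms, from the two axes and the two diagonals, and $\deg G\le6$. So at least two of them divide $G$ exactly once. Either one of these is an axis, or they are the two diagonals. In both cases \eqref{cancel} splits the four masses into two pairs with sum zero, contradicting $\mu_0\ne0$.

Let $k=2$ and $r=5$. The differences with the origin give four more forms, and $\deg G\le8$. So all eight forms divide $G$ exactly once. Now \eqref{cancel} gives $w_{11}=w_{21}=-w_0$ and $w_{11}+w_{21}=0$, contradicting $w_0\ne0$.
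\end{proof}

\subsection{Proof of Theorem~\ref{thm.class}(b)}

Suppose that $F$ has a J-fraction as in (b), but that $({\rm C}_{+1})$ and $({\rm C}_{-1})$ both fail. Then $\lambda\ne\pm1$, and there is a least $m\ge2$ for which $({\rm C}_{+1})_m$ and $({\rm C}_{-1})_m$ both fail. After a sign twist we may assume $({\rm C}_{+1})_{m-1}$. Thus one of $\sa,\sbb$ is flat up to height $m-1$, and neither is flat up to height $m$.

\medskip\noindent{\bf Step 1: The first coefficients.}
A path of length less than $2m$ has height less than $m$, and only one path of length $2m$ reaches height $m$. By Lemma~\ref{lem.flat}, $\gamma_h$ and $\beta_h$ are given by \eqref{coef} for $h<m$, and
\begin{equation}\label{first}
s_{(m-1)}(\lambda)\,\aug(u_{m-1})\,\aug(v_{m-1})=\beta_1\cdots\beta_{m-1}\neq0,\qquad \mu_0^{(m)}=\beta_1\cdots\beta_m\ne0 .
\end{equation}
In particular, $\beta_1,\dots,\beta_m$ lie in $K\setminus\{0\}$.

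\medskip\noindent{\bf Step 2: The tail.}
Let $\sum_n\widetilde\mu_nt^n$ be the J-fraction with coefficients $\gamma_m,\gamma_{m+1},\dots$ and $\beta_{m+1},\beta_{m+2},\dots$. Give degree $1$ to the variables $\scc,\sd$ of height $m$, and degree $0$ to all others.

A path of length $2m+n$ has at most $n$ level steps of height $m$. For $n\ge1$, equality holds only for the path with $m$ rises, $n$ level steps and $m$ falls, in that order. By Theorem~\ref{thm.matrix}, $Q_{2m+n}$ is therefore $\mu^{(m)}_n$ plus terms of degree less than $n$, for $n\geq1$.

On the other hand, expand $Q_{2m+n}$ by the scalar J-fraction. It equals $\beta_1\cdots\beta_m\widetilde\mu_n$ plus a sum of products $\widetilde\mu_{n_1}\cdots\widetilde\mu_{n_r}$, with $n_1+\dots+n_r<n$ and with coefficients of degree $0$. Induction on $n$ gives
\begin{equation}\label{tail}
\widetilde\mu_n=\mu_n^{(m)}/\mu_0^{(m)}+\text{terms of degree less than }n .
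\end{equation}

\medskip\noindent{\bf Step 3: The case $m\ge3$.}
One of $u_m,v_m$ has $\Sigma_{m-1}$ as a right factor. So only $\nu=(m)$ and $\nu=(m-1,1)$ contribute to $\mu^{(m)}$. By \eqref{first} and Lemma~\ref{lem.nonzero}, both $u_m$ and $v_m$ are nonzero on $\St$. Also $s_{(m-1,1)}(\lambda)\ne0$, since it is a nonzero multiple of $(\lambda-1)s_{(m-1)}(\lambda)$.

Specialize $D_m=xD$ and $C_m=yC$, with $D,C$ as in \eqref{DC}, and set the other variables $\scc,\sd$ to zero. The trivial representation contributes a mass $w_0$ at the point $0$. By \eqref{mass} and Lemma~\ref{lem.std}, $\St$ contributes nonzero masses at the points $x\theta_i+y\theta'_j$. The tail J-fraction now has coefficients in $\LL[x,y]$. Together with \eqref{tail}, this contradicts Lemma~\ref{lem.grid}.

\medskip\noindent{\bf Step 4: The case $m=2$.}
Here $\lambda\neq0,\pm1$, $\sa_{00}\sbb_{00}\ne0$, $\sa_{01}\ne\pm\sa_{10}$ and $\sbb_{01}\ne\pm\sbb_{10}$. So $u_2$ and $v_2$ are invertible. By \eqref{mass}, $\mu^{(2)}$ has nonzero masses $w_\pm$ at the two points $\scc_{01}+\sd_{01}\pm(\scc_{10}+\sd_{10})$. By \eqref{tail}, the quadratic part of $\beta_3=\widetilde\mu_2-\widetilde\mu_1^2$ is
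\[
\frac{4w_+w_-}{(w_++w_-)^2}\,(\scc_{10}+\sd_{10})^2\ne0 .
\]

The coefficients $\gamma_0,\gamma_1,\gamma_2,\beta_3$ are determined by $Q_0,\dots,Q_6$, so they involve only the variables $\scc,\sd$ of height at most $2$. Since $\beta_3$ is not constant, we can give these variables values in $K$ for which $\beta_3=0$. The J-fraction then terminates, and $F$ no longer depends on the variables of height~$3$. But for $n\ge1$, the part of $Q_{6+n}$ of degree $n$ in those variables is $\mu^{(3)}_n$, which is unaffected by this choice. Hence $\mu^{(3)}_n=0$ for all $n\ge1$.

Take $D_3=D$ and $C_3=C$ from \eqref{DC}. By Lemma~\ref{lem.std}, the four points coming from $\St$ are distinct and lie outside $K(\kappa,\kappa')$. The points coming from the trivial and sign representations lie in $K(\kappa,\kappa')$. So the four masses from $\St$ vanish. As $s_{(2,1)}(\lambda)=\lambda(\lambda^2-1)/3\ne0$, Lemma~\ref{lem.std} shows that $u_3$ or $v_3$ vanishes on $\St$. Therefore $A_3$ or $B_3$ vanishes on $\St$.

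The elements $\rho_{3,1},\rho_{3,2},\rho_{3,3}$ act on $\St$ as a rotation of order $3$, a reflection and the identity, and these are linearly independent. So $A_3=0$ or $B_3=0$. Then only paths of height at most $2$ contribute to $F$, and $F$ is rational in $t$. This contradicts the assumption that all $\beta_n\ne0$. \qed

\medskip\noindent{\bf Remark.}
Nontermination was used only to obtain \eqref{first} and to exclude $A_3=0$ and $B_3=0$. Both are automatic if $\lambda,\sa,\sbb$ are positive real numbers. For such weights, $F$ has a J-fraction with coefficients polynomial in $\scc,\sd$ if and only if $\lambda=1$, or $\sa$ is flat, or $\sbb$ is flat.

\begin{thebibliography}{99}

\bibitem{Bi} P. Biane, Permutations suivant le type d'exc\'edance et le nombre d'inversions et interpr\'etation combinatoire d'une fraction continue de Heine, European J. Combin. {\bf 14} (1993), 277--284.

\bibitem{CM} C. Cornwell and N. McNew, Unknotted cycles, arXiv:2007.04917.

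\bibitem{Deb} B. Deb, Continued fractions using a Laguerre digraph interpretation of the Foata--Zeilberger bijection and its variants, arXiv:2304.14487.

\bibitem{DS1} B. Deb and A.D. Sokal, Continued fractions for cycle-alternating permutations, arXiv:2304.06545.

\bibitem{DS2} B. Deb and A.D. Sokal, A remark on continued fractions for permutations and D-permutations with a weight $-1$ per cycle, arXiv:2306.11500.

\bibitem{DY} T. Ding and S.H.F. Yan, On two conjectures concerning special kinds of descents on permutations, arXiv:2608.15521.

\bibitem{Fl} P. Flajolet, Combinatorial aspects of continued fractions, Discrete Math. {\bf 32} (1980), 125--161.

\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler--Mahonian, Stud. Appl. Math. {\bf 83} (1990), 31--59.

\bibitem{HOMFLY} P. Freyd, D. Yetter, J. Hoste, W.B.R. Lickorish, K. Millett and A. Ocneanu, A new polynomial invariant of knots and links, Bull. Amer. Math. Soc. {\bf 12} (1985), 239--246.

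\bibitem{Jo} V.F.R. Jones, Hecke algebra representations of braid groups and link polynomials, Ann. of Math. {\bf 126} (1987), 335--388.

\bibitem{NZ} A. Nica and P. Zhong, An operator that relates to semi-meander polynomials via a two-sided $q$-Wick formula, arXiv:1801.05501.

\bibitem{OV} A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, Selecta Math. (N.S.) {\bf 2} (1996), 581--605.

\bibitem{SZ} A.D. Sokal and J. Zeng, Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions, Adv. in Appl. Math. {\bf 138} (2022), 102341.

\bibitem{St} R.P. Stanley, {\em Enumerative Combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem{Wall} H.S. Wall, {\em Analytic Theory of Continued Fractions}, Van Nostrand, 1948.

\end{thebibliography}

\end{document}
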